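\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bW{\mathbb{W}}
\newcommand\cL{\mathcal{L}}
\newcommand\cW{\mathcal{W}}

\begin{document}

\title[A short proof for equations with growing drift]
{On equations with growing drift in Sobolev spaces without weights:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N.V. Krylov's theorems on the
$W^{2}_{p}$-solvability of elliptic and parabolic equations whose
leading coefficients are VMO and whose drift may grow linearly.
The solution is observed from frames moving with the averaged drift
and is multiplied by the $p$-th root of the Jacobian of the flow.
This preserves $\cL_{p}$-norms exactly and for all times, so the
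a priori estimate follows from the one without drift by a single
integration.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the equations
$$
\partial_{t}u+Lu-\lambda u=f\quad\text{and}\quad Lu-\lambda u=f,
\qquad L=a^{ij}D_{ij}+b^{i}D_{i}-c,
$$
in the whole space, with bounded $a$ and $c$ and unbounded $b$.
Krylov \cite{Kr09} proved that for large $\lambda$ they are uniquely
solvable in Sobolev spaces built on Lebesgue measure, for every
$p\in(1,\infty)$. His hypotheses restrict the local oscillations
of $a$ and $b$, and the size of $b$ does not enter the estimates.
We give a simpler proof of all his solvability theorems.

Earlier results in $\cL_{p}$ without weights, such as those of
\cite{CF}, \cite{MPV}, and \cite{PRS}, require more regular
coefficients. A change of variables along the flow of a Lipschitz drift
already appears in \cite{MPV}. The method of \cite{Kr09} goes back
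to \cite{KP}: the solution is multiplied by cut-off functions that
travel along the trajectories of the mollified drift. It was carried
over to divergence form equations in \cite{Kr09b} and to SPDEs in
\cite{Kr10}. We know of no other proof of the theorems below in their
full generality.

The travelling cut-off functions of \cite{Kr09} form a partition
of unity only up to factors $e^{\pm Nt}$, because the flow distorts
volume. For this reason the proof there has two layers.
The estimate is first obtained for functions supported in a short time
interval, with upper and lower bounds for the Jacobian carried through
all terms. A second partition of unity, in $t$, and a second
absorption argument then remove the restriction on the support.

We keep Krylov's trajectories but cancel the distortion.
If $X(t,y)$ is the flow, we replace $u$ by
\begin{equation}\label{idea}
\hat u(t,z)=\big(\det D_{y}X(t,y)\big)^{1/p}\,u(t,X(t,y)+z).
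\end{equation}
The factor in front is the classical one that turns a change of variables
into an isometry of $\cL_{p}$ (see \cite{La}). It does not depend
on $z$, so it commutes with spatial derivatives. It may be
exponentially large or small in $t$, but its logarithmic derivative is
bounded, so it adds only a bounded zeroth-order coefficient to the equation.
We apply the estimate without drift to $\hat u$ near $z=0$ and
integrate in $y$. The short-time estimate, the bounds for the Jacobian,
and the localization in time are all unnecessary.

For existence we truncate the drift, as in \cite{Kr09}. The passage to the
limit needs only the continuity of the map $u\mapsto b^{i}D_{i}u$
(compare \cite{Kr09b}). This replaces the approximation argument of
\cite[Lemma 6.1]{Kr09} and makes the additional integrability condition
\cite[Assumption 3.4]{Kr09} superfluous. We also obtain an explicit form of
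the threshold $\lambda_{0}$, and the other constants do not depend on the
radii in the assumptions.

Apart from textbook facts, we use one outside result: the estimate for
equations with no lower-order terms (Theorem \ref{thm:nodrift}), on which
\cite{Kr09} also rests. Nothing proved in \cite{Kr09} is assumed.

Here is our notation. We write $D_{i}=\partial/\partial x^{i}$ and
$D_{ij}=D_{i}D_{j}$, sum over repeated indices, and denote by
$B_{\rho}$ the open ball of radius $\rho$ about the origin of $\bR^{d}$.
Put $\bR^{d+1}_{T}=[T,\infty)\times\bR^{d}$ for finite $T$ and
$\bR^{d+1}_{-\infty}=\bR^{d+1}$. The class $\cW^{2}_{p}(T)$ consists of
the functions with $u,Du,D^{2}u\in\cL_{p}(\bR^{d+1}_{T})$
whose generalized derivative $\partial_{t}u$ is locally summable on
$\bR^{d+1}_{T}$. Those for which also
$\partial_{t}u\in\cL_{p}(\bR^{d+1}_{T})$ form
$W^{1,2}_{p}(\bR^{d+1}_{T})$. A norm without a subscript is always that of
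$\cL_{p}(\bR^{d+1}_{T})$.

Sections \ref{sec:ell} and \ref{sec:par} state the results and reduce
them to two parabolic theorems. Section \ref{sec:aux} sets up
\eqref{idea}, and Sections \ref{sec:est} and \ref{sec:ex} prove the
two theorems. Section \ref{sec:example} illustrates the role of the
Jacobian term.

\section{Main result for the elliptic case}\label{sec:ell}

Fix $p\in(1,\infty)$ and put $p'=p/(p-1)$. Let $q=\max(d,p)$ if $p\ne d$.
If $p=d$, fix any finite $q>d$; dependence on this choice is counted as
dependence on $p$. In this section the coefficients depend only on $x$.

\begin{assumption}\label{as:e1}
(i) The coefficients are measurable, $a$ is symmetric, and, with constants
$\delta,K>0$,
$$
\delta|\xi|^{2}\leq a^{ij}\xi^{i}\xi^{j}\leq K|\xi|^{2}
\quad(\xi\in\bR^{d}),\qquad 0\leq c\leq K.
$$

(ii) We have $b\in\cL_{q,\mathrm{loc}}(\bR^{d})$.
\end{assumption}

\begin{assumption}[$\gamma_{b}$]\label{as:e2}
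For some $\alpha\in(0,1]$ and all $x$,
$$
\alpha^{-d}\int_{B_{\alpha}}\int_{B_{\alpha}}
|b(x+y)-b(x+z)|^{q}\,dydz\leq\gamma_{b}.
$$
\end{assumption}

\begin{assumption}[$\gamma_{a}$]\label{as:e3}
For some $\varepsilon_{0}>0$ and all
$\varepsilon\in(0,\varepsilon_{0}]$, $x$, $i$, $j$,
$$
\varepsilon^{-2d}\int_{B_{\varepsilon}}\int_{B_{\varepsilon}}
|a^{ij}(x+y)-a^{ij}(x+z)|\,dydz\leq\gamma_{a}.
$$
\end{assumption}

The following contains Theorem 2.1 of \cite{Kr09}.

\begin{theorem}\label{thm:ell}
One can choose $\gamma_{a},\gamma_{b}\in(0,1]$ and $N\geq1$, depending only on
$d,\delta,K,p$, so that the following holds under Assumptions
\ref{as:e1}--\ref{as:e3} whenever
$\lambda\geq N(\alpha^{-2}+\varepsilon_{0}^{-2})$.
Every $u\in W^{2}_{p}(\bR^{d})$ satisfies
\begin{equation}\label{est:ell}
\lambda\|u\|_{\cL_{p}(\bR^{d})}+\|D^{2}u\|_{\cL_{p}(\bR^{d})}
\leq N\|Lu-\lambda u\|_{\cL_{p}(\bR^{d})},
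\end{equation}
and for each $f\in\cL_{p}(\bR^{d})$ the equation $Lu-\lambda u=f$ has
exactly one solution in $W^{2}_{p}(\bR^{d})$.
\end{theorem}

The proof is at the end of the next section.

\section{Main results for the parabolic case}\label{sec:par}

Now the coefficients are functions of $(t,x)\in\bR^{d+1}$.

\begin{assumption}\label{as:p1}
(i) Assumption \ref{as:e1} (i) holds.

(ii) For every $x$, the function $t\mapsto\int_{B_{1}}|b(t,x+y)|\,dy$
belongs to $\cL_{p',\mathrm{loc}}(\bR)$.
\end{assumption}

\begin{assumption}[$\gamma_{b}$]\label{as:p2}
For some $\alpha\in(0,1]$ and almost all $(t,x)$,
\begin{equation}\label{osc:b}
\alpha^{-d}\int_{B_{\alpha}}\int_{B_{\alpha}}
|b(t,x+y)-b(t,x+z)|^{q}\,dydz\leq\gamma_{b}.
\end{equation}
\end{assumption}

\begin{assumption}[$\gamma_{a}$]\label{as:p3}
For some $\varepsilon_{0}>0$ and all
$\varepsilon\in(0,\varepsilon_{0}]$, $s$, $i$, $j$,
$$
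\varepsilon^{-2d-2}\int_{s}^{s+\varepsilon^{2}}\sup_{x\in\bR^{d}}
\int_{B_{\varepsilon}}\int_{B_{\varepsilon}}
|a^{ij}(t,x+y)-a^{ij}(t,x+z)|\,dydz\,dt\leq\gamma_{a}.
$$
\end{assumption}

The next three statements contain Theorems 3.1--3.3 of \cite{Kr09}.

\begin{theorem}\label{thm:est}
One can choose $\gamma_{a},\gamma_{b}\in(0,1]$ and $N\geq1$, depending only on
$d,\delta,K,p$, so that under Assumptions \ref{as:p1}--\ref{as:p3}
\begin{equation}\label{est:par}
\lambda\|u\|+\|D^{2}u\|\leq N\|\partial_{t}u+Lu-\lambda u\|
\end{equation}
for all $T\in[-\infty,\infty)$, $u\in\cW^{2}_{p}(T)$, and
$\lambda\geq\lambda_{0}:=N(\alpha^{-2}+\varepsilon_{0}^{-2})$.
\end{theorem}

\begin{theorem}\label{thm:ex}
Under the hypotheses of Theorem \ref{thm:est}, let $T\in[-\infty,\infty)$,
$\lambda\geq\lambda_{0}$, and $f\in\cL_{p}(\bR^{d+1}_{T})$. Then the equation
$\partial_{t}u+Lu-\lambda u=f$ has exactly one solution in $\cW^{2}_{p}(T)$.
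\end{theorem}

\begin{theorem}\label{thm:cauchy}
Under the hypotheses of Theorem \ref{thm:est}, let $T<S$ be finite,
$f\in\cL_{p}((T,S)\times\bR^{d})$, and $v\in W^{1,2}_{p}(\bR^{d+1}_{T})$.
Then exactly one $u\in\cW^{2}_{p}(T)$ satisfies $\partial_{t}u+Lu=f$ for
$T<t<S$ and $u=v$ for $t\geq S$.
\end{theorem}

Theorems \ref{thm:cauchy} and \ref{thm:ell} follow from the other two
by the standard arguments used in \cite{Kr09}, which we include for
completeness.

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
We may put $b=0$ for $t\geq S$. Take $\lambda=\lambda_{0}$ and
$\chi\in C^{\infty}_{0}(\bR)$ equal to $e^{\lambda t}$ on $[T,S]$.
By Theorem \ref{thm:ex} there is $U\in\cW^{2}_{p}(T)$ such that
$(\partial_{t}+L-\lambda)U$ equals $e^{\lambda t}f$ for $t<S$ and
$(\partial_{t}+L-\lambda)(\chi v)$ for $t\geq S$.
By \eqref{est:par} on $\bR^{d+1}_{S}$ we have $U=\chi v$ there.
Hence $u=v+e^{-\lambda t}(U-\chi v)$ is a solution.
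If $w$ is the difference of two solutions, then \eqref{est:par} applied to
$e^{\lambda t}w$ gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
Regarded as functions of $(t,x)$, the coefficients satisfy Assumptions
\ref{as:p1}--\ref{as:p3}. Let $T=0$ and $\lambda\geq2\lambda_{0}$, so that
$\lambda-1\geq\lambda/2\geq\lambda_{0}$. For $U(t,x)=e^{-t}u(x)$ the equation
$Lu-\lambda u=f$ is equivalent to
\begin{equation}\label{steady}
\partial_{t}U+LU-(\lambda-1)U=e^{-t}f.
\end{equation}
Thus \eqref{est:par} gives \eqref{est:ell}, with $2N$ in place of $N$, and
uniqueness. Given $f$, let $U\in\cW^{2}_{p}(0)$ solve \eqref{steady}.
For each $s\geq0$ the function $e^{s}U(t+s,x)$ is also a solution, so it equals
$U$. Therefore $U=e^{-t}u(x)$ with some $u\in W^{2}_{p}(\bR^{d})$,
and this $u$ solves $Lu-\lambda u=f$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

We begin with the known estimate without drift.

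\begin{theorem}\label{thm:nodrift}
There are $\gamma_{a}\in(0,1]$ and $N_{0}$, depending only on $d,\delta,K,p$,
such that if $a$ satisfies Assumptions \ref{as:p1} (i) and \ref{as:p3}
$(\gamma_{a})$, then
$$
\lambda\|w\|+\|D^{2}w\|\leq N_{0}\|\partial_{t}w+a^{ij}D_{ij}w-\lambda w\|
$$
for all $T\in[-\infty,\infty)$, $w\in W^{1,2}_{p}(\bR^{d+1}_{T})$, and
$\lambda\geq N_{0}\varepsilon_{0}^{-2}$.
\end{theorem}

For $\varepsilon_{0}=1$ this is contained in
\cite[Theorem 6.4.1 and Remark 6.3.1]{book} and, after reversing time, in
the whole-space nondivergence theorem of \cite[Section 2]{DK}.
A parabolic dilation gives the general case.
We fix this $\gamma_{a}$. From now on Assumptions
\ref{as:p1}--\ref{as:p3} are in force with some $\gamma_{b}\in(0,1]$,
and $N$ denotes constants depending only on $d,\delta,K,p$.

It suffices to prove Theorems \ref{thm:est} and \ref{thm:ex} for $\alpha=1$.
Indeed, the function $u(\alpha^{2}t,\alpha x)$ satisfies an equation with
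coefficients $a$, $\alpha b$, $\alpha^{2}c$, evaluated at
$(\alpha^{2}t,\alpha x)$, and with $\alpha^{2}\lambda$ in place of $\lambda$.
For these coefficients the assumptions hold with $1$,
$\varepsilon_{0}/\alpha$, and $\alpha^{q-d}\gamma_{b}\leq\gamma_{b}$ in place of
$\alpha$, $\varepsilon_{0}$, and $\gamma_{b}$.
So let $\alpha=1$ and write $B=B_{1}$.

We use Borel versions of all functions. By Fatou's lemma the left side of
\eqref{osc:b}, written as an integral over $(x+B)\times(x+B)$, is lower
semicontinuous in $x$. After setting $b=0$ for a null set of times, we may
therefore suppose that $b(t,\cdot)$ is locally summable and \eqref{osc:b} holds
for all $(t,x)$.

By the choice of $q$, the space $W^{1}_{p}(B)$ is embedded in $\cL_{r}(B)$,
where $1/r=1/p-1/q$. With H\"older's inequality this gives
\begin{equation}\label{sob}
\|gh\|_{\cL_{p}(B)}\leq N\|g\|_{\cL_{q}(B)}\|h\|_{W^{1}_{p}(B)}.
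\end{equation}

Fix a nonnegative $\zeta\in C^{\infty}_{0}(B)$ with unit integral and average
the drift as in \cite{Kr09}:
$$
\bar b(t,x)=\int_{B}b(t,x+z)\zeta(z)\,dz.
$$
This function is smooth in $x$, and
$\bar b(\cdot,x)\in\cL_{p',\mathrm{loc}}(\bR)$ for every $x$.

\begin{lemma}\label{lem:avg}
For all $(t,x)$,
$$
\|b(t,x+\cdot)-\bar b(t,x)\|_{\cL_{q}(B)}\leq N\gamma_{b}^{1/q},
\qquad|D\bar b(t,x)|\leq N.
$$
\end{lemma}

\begin{proof}
The first bound follows from \eqref{osc:b} by Jensen's inequality.
It implies the second because
$D_{i}\bar b(t,x)=-\int_{B}[b(t,x+z)-\bar b(t,x)]D_{i}\zeta(z)\,dz$.
\end{proof}

Since $D\bar b$ is bounded, the standard theory of ordinary differential
equations applies to
$$
X(t,y)=y+\int_{0}^{t}\bar b(s,X(s,y))\,ds,\qquad t\in\bR,\ y\in\bR^{d}.
$$
The solution exists, is unique, and is continuous in $(t,y)$. Each $X(t,\cdot)$
is a $C^{1}$-diffeomorphism of $\bR^{d}$, and Liouville's formula says that
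$\det D_{y}X=m^{p}$, where
$$
m(t,y)=\exp\int_{0}^{t}\kappa(s,y)\,ds,\qquad
\kappa(t,y)=\frac1p(\operatorname{div}\bar b)(t,X(t,y)).
$$
Note that $|\kappa|\leq N$. For a function $g$ on $\bR^{d+1}_{T}$ put
$$
\hat g(t,z)=m(t,y)\,g(t,X(t,y)+z).
$$
Here $y$ is a parameter, which we usually omit. Derivatives and norms of
$\hat g$ are taken in the variables $(t,z)$.

\begin{lemma}\label{lem:frame}
(i) If $g\in\cL_{p}(\bR^{d+1}_{T})$ and $\phi=\phi(z)\in\cL_{p}(\bR^{d})$, then
\begin{equation}\label{iso}
\int_{\bR^{d}}\|\phi\hat g\|^{p}\,dy=\|\phi\|^{p}_{\cL_{p}(\bR^{d})}\|g\|^{p}.
\end{equation}

(ii) If $u\in\cW^{2}_{p}(T)$, then for every $y$ we have
$D\hat u=\widehat{Du}$, $D^{2}\hat u=\widehat{D^{2}u}$, and
\begin{equation}\label{chain}
\partial_{t}\hat u=\widehat{\partial_{t}u}
+\bar b^{i}(t,X)D_{i}\hat u+\kappa\hat u.
\end{equation}
\end{lemma}

\begin{proof}
(i) For fixed $(t,z)$ the substitution $x=X(t,y)+z$ has Jacobian $m^{p}$, so
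$$
\int_{\bR^{d}}|\hat g(t,z)|^{p}\,dy=\int_{\bR^{d}}|g(t,x)|^{p}\,dx.
$$
Multiply by $|\phi(z)|^{p}$ and integrate in $(t,z)$.

(ii) For smooth $u$ this is the chain rule. In general, mollify $u$ in $(t,x)$
and pass to the limit on compact subsets of $(T,\infty)\times\bR^{d}$.
This is legitimate because, for fixed $y$, the map $g\mapsto\hat g$ is
continuous in $\cL_{1,\mathrm{loc}}$ and in $\cL_{p,\mathrm{loc}}$, while
$|\bar b(t,X)|\leq|\bar b(t,0)|+N|X|$ belongs to $\cL_{p',\mathrm{loc}}(\bR)$.
\end{proof}

\section{Proof of Theorem \ref{thm:est}}\label{sec:est}

We may assume that $f:=\partial_{t}u+Lu-\lambda u$ belongs to
$\cL_{p}(\bR^{d+1}_{T})$. Let $\lambda\geq N_{0}\varepsilon_{0}^{-2}$.
By \eqref{chain},
\begin{equation}\label{moving}
\partial_{t}\hat u+\tilde a^{ij}D_{ij}\hat u-\lambda\hat u
=\hat f-\tilde b^{i}D_{i}\hat u+(\tilde c+\kappa)\hat u,
\end{equation}
where
$$
(\tilde a,\tilde c)(t,z)=(a,c)(t,X+z),\qquad
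\tilde b(t,z)=b(t,X+z)-\bar b(t,X).
$$
The supremum over $x$ in Assumption \ref{as:p3} stands inside the time integral,
so $\tilde a$ satisfies that assumption together with $a$.
Also $|\tilde c+\kappa|\leq N$. By Lemma \ref{lem:avg} and \eqref{sob},
applied at each time,
$$
\|I_{B}\tilde b^{i}D_{i}\hat u\|
\leq N\gamma_{b}^{1/q}\big(\|I_{B}D^{2}\hat u\|+\|I_{B}D\hat u\|\big),
$$
where $I_{B}=I_{B}(z)$ is the indicator of $B$.
Therefore \eqref{moving} and the product rule show that $w=\zeta(z)\hat u$
satisfies
$$
\|\partial_{t}w+\tilde a^{ij}D_{ij}w-\lambda w\|\leq NR(y),
$$
$$
R(y):=\|I_{B}\hat f\|+\gamma_{b}^{1/q}\|I_{B}D^{2}\hat u\|
+\|I_{B}D\hat u\|+\|I_{B}\hat u\|.
$$
By \eqref{iso}, $R(y)<\infty$ for almost every $y$. For such $y$ it follows that
$w\in W^{1,2}_{p}(\bR^{d+1}_{T})$, and Theorem \ref{thm:nodrift} applies.
Since $|\zeta D^{2}\hat u|\leq|D^{2}w|+NI_{B}(|D\hat u|+|\hat u|)$, it yields
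$$
\lambda\|\zeta\hat u\|+\|\zeta D^{2}\hat u\|\leq NR(y).
$$
Raise this to the power $p$ and integrate over $y\in\bR^{d}$.
Identity \eqref{iso}, with $\phi=\zeta$ on the left and $\phi=I_{B}$ on the
right, removes all the hats:
$$
\lambda\|u\|+\|D^{2}u\|\leq
N_{1}\big(\|f\|+\gamma_{b}^{1/q}\|D^{2}u\|+\|Du\|+\|u\|\big),
$$
where $N_{1}=N_{1}(d,\delta,K,p)$.

Choose $\gamma_{b}$ so that $N_{1}\gamma_{b}^{1/q}\leq1/4$.
By interpolation, $N_{1}\|Du\|\leq\frac14\|D^{2}u\|+N_{2}\|u\|$ with
$N_{2}=N_{2}(d,\delta,K,p)$. If in addition $\lambda\geq2(N_{1}+N_{2})$,
we conclude that $\lambda\|u\|+\|D^{2}u\|\leq2N_{1}\|f\|$.
Thus the theorem holds with $N=1+N_{0}+2(N_{1}+N_{2})$. \qed

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

Uniqueness is contained in \eqref{est:par}. For existence, let $L_{n}$ be
$L$ with $b^{i}$ replaced by $b^{i}_{n}=\max(-n,\min(b^{i},n))$.
Truncation does not increase oscillations, so the operators
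$\theta L_{n}+(1-\theta)\delta\Delta$, $\theta\in[0,1]$, satisfy Assumptions
\ref{as:p1}--\ref{as:p3} with the same constants as $L$.
Their coefficients are bounded, so \eqref{est:par} and the equation control the
full $W^{1,2}_{p}$-norm, uniformly in $\theta$.
The method of continuity, starting from the heat equation, now gives
$u_{n}\in W^{1,2}_{p}(\bR^{d+1}_{T})$ with
\begin{equation}\label{trunc}
\partial_{t}u_{n}+L_{n}u_{n}-\lambda u_{n}=f.
\end{equation}
By \eqref{est:par} the $u_{n}$ are bounded in the reflexive space
$\bW=\cL_{p}((T,\infty),W^{2}_{p}(\bR^{d}))$. Along a subsequence they converge
weakly to some $u\in\bW$.

In passing to the limit in \eqref{trunc}, only the drift term needs attention.
Let $C=J\times(x+B)$, where $J\subset(T,\infty)$ is a bounded interval and
$x\in\bR^{d}$, and write $[g]$ for the norm of $g$ in
$\cL_{p'}(J,\cL_{q}(x+B))$. By \eqref{sob} and H\"older's inequality,
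$$
\|g^{i}D_{i}w\|_{\cL_{1}(C)}\leq N[g]\,\|w\|_{\bW}.
$$
Lemma \ref{lem:avg} and the inclusion $\bar b(\cdot,x)\in\cL_{p'}(J)$ give
$[b]<\infty$. Hence $[b_{n}-b]\to0$ by dominated convergence, and
$(b^{i}_{n}-b^{i})D_{i}u_{n}\to0$ in $\cL_{1}(C)$.
Moreover, $w\mapsto b^{i}D_{i}w$ is a bounded linear map from $\bW$ to
$\cL_{1}(C)$, so $b^{i}D_{i}u_{n}\to b^{i}D_{i}u$ weakly in $\cL_{1}(C)$.

Consequently $\partial_{t}u=f-Lu+\lambda u$ in the sense of distributions.
The right side is summable on every $C$, so $u\in\cW^{2}_{p}(T)$. \qed

\section{An example}\label{sec:example}

The term $\kappa\hat u$ produced by the Jacobian reflects a real feature of the
equation. Let $d=1$, $k>0$, and $Lu=u''-2kxu'$, and carry out the change of
variables with $\bar b=b$. Then $X(t,y)=e^{-2kt}y$ and $\kappa=-2k/p$.
For $\lambda=2$, equation \eqref{moving} becomes
$$
\partial_{t}\hat u+\hat u''-2kz\hat u'-2(1-k/p)\hat u=\hat f.
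$$
The zeroth-order term has the good sign precisely when $k<p$.
By a result of Metafune \cite{Me} (see also \cite[Section 7]{Kr09}), this is
exactly the range in which $Lu-2u=f$ is uniquely solvable in $W^{2}_{p}(\bR)$
for all $f\in\cL_{p}(\bR)$.

\begin{thebibliography}{99}

\bibitem{CF} G. Cupini and S. Fornaro,
{\em Maximal regularity in $L^{p}(\bR^{N})$ for a class of elliptic operators
with unbounded coefficients}, Differential Integral Equations 17 (2004),
259--296.

\bibitem{DK} H. Dong and D. Kim,
{\em On the $L_{p}$-solvability of higher order parabolic and elliptic systems
with BMO coefficients}, Arch. Ration. Mech. Anal. 199 (2011), 889--941;
arXiv:1003.0969.

\bibitem{book} N.V. Krylov,
``Lectures on elliptic and parabolic equations in Sobolev spaces'',
Amer. Math. Soc., Providence, RI, 2008.

\bibitem{Kr09} N.V. Krylov,
{\em On linear elliptic and parabolic equations with growing drift in Sobolev
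spaces without weights}, arXiv:0902.3006 (2009).

\bibitem{Kr09b} N.V. Krylov,
{\em On divergence form second-order PDEs with growing coefficients in
$W^{1}_{p}$ spaces without weights}, arXiv:0909.5248 (2009).

\bibitem{Kr10} N.V. Krylov,
{\em Kalman-Bucy filter and SPDEs with growing lower-order coefficients in
$W^{1}_{p}$ spaces without weights}, arXiv:1002.0306 (2010).

\bibitem{KP} N.V. Krylov and E. Priola,
{\em Elliptic and parabolic second-order PDEs with growing coefficients},
Comm. Partial Differential Equations 35 (2010), 1--22; arXiv:0806.3100.

\bibitem{La} J. Lamperti,
{\em On the isometries of certain function-spaces},
Pacific J. Math. 8 (1958), 459--466.

\bibitem{Me} G. Metafune,
{\em $L^{p}$-spectrum of Ornstein-Uhlenbeck operators},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 97--124.

\bibitem{MPV} G. Metafune, D. Pallara, and V. Vespri,
{\em $L^{p}$-estimates for a class of elliptic operators with unbounded
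coefficients in $\bR^{N}$}, Houston J. Math. 31 (2005), 605--620.

\bibitem{PRS} J. Pr\"uss, A. Rhandi, and R. Schnaubelt,
{\em The domain of elliptic operators on $L^{p}(\bR^{d})$ with unbounded drift
coefficients}, Houston J. Math. 32 (2006), 563--576.

\end{thebibliography}
\end{document}
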